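# Value sets of sparse polynomials: the exponents 2/(t+1) and 2/t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\in\mathbb F_p[X]$ have $t$ terms, with exponents that are distinct modulo $p-1$ and together coprime to $p-1$. Shparlinski and Voloch proved, under a further hypothesis, that $f$ takes $\gg_t p^{4/(3t+4)}$ values. We remove that hypothesis and prove that $f$ takes $\gg_t p^{2/(t+1)}$ values. When the differences of the exponents have bounded gcd with $p-1$, we obtain $\gg_t p^{2/t}$ values. We also treat the products $\prod_i(X^{n_i}+a_i)$, about which Shparlinski and Voloch asked.

## 1. Introduction

Let $p$ be a prime, let $t\ge2$, and let
$$f(X)=\sum_{i=1}^t a_iX^{n_i},\qquad a_i\in\mathbb F_p^*,\qquad \gcd(n_1,\dots,n_t,p-1)=1, \tag{1}$$
where the positive integers $n_i$ are pairwise incongruent modulo $p-1$. Put
$$V(f)=|f(\mathbb F_p)|,\qquad D=\max_{i<j}\gcd(n_i-n_j,p-1).$$
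Implied constants depend only on $t$ unless indicated otherwise.

### Known results

Shparlinski and Voloch [SV, Theorem 3.3] proved that
$$V(f)\gg p^{4/(3t+4)}\qquad\text{if } D\le c(t)\,p$$
for a suitable $c(t)>0$. To our knowledge this is still the best bound for general $t$. For binomials $X+aX^n$ they obtained the exponent $1/2$.

One can also use the bound of Canetti et al. [CFKLLS, Lemma 7] on the number of roots of a sparse polynomial, refined by Kelley [K]. As noted in [SV, Section 4], in the most favourable case this gives $V(f)\gg p^{1/(t-1)}$.

### New results

**Theorem 1.** *Every polynomial (1) satisfies*
$$V(f)\gg \max\left\{p^{2/(t+1)},\ \left(p^2/D\right)^{1/t}\right\}.$$

The exponents compare as follows.

| $t$ | 2 | 3 | 4 | 5 | 10 | $t\to\infty$ |
|---|---|---|---|---|---|---|
| [SV], for $D\le c(t)p$ | 2/5 | 4/13 | 1/4 | 4/19 | 2/17 | $\sim 4/(3t)$ |
| **Theorem 1, any $D$** | 2/3 | 1/2 | 2/5 | 1/3 | 2/11 | $\sim 2/t$ |
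| Root bounds, best case | 1 | 1/2 | 1/3 | 1/4 | 1/9 | $\sim 1/t$ |
| **Theorem 1, $D=O(1)$** | 1 | 2/3 | 1/2 | 2/5 | 1/5 | $2/t$ |

For $t\le3$ the problem is low-dimensional, and comparable exponents may also be accessible through the gcd bounds of Corvaja and Zannier [CZ] or the incidence theorems of Rudnev [R], Lewko [L] and Miao and Xie [MX]. We know of no comparable result for $t\ge4$.

At the end of [SV] the authors ask for an estimate of the image size of $\prod_{i=1}^r(X^{n_i}+a_i)$. Expanding this product and applying their theorem gives an exponent of order $2^{-r}$. Under the analogue of their hypothesis on $D$, we obtain the exponent $2/(r+1)$.

**Theorem 2.** *For each $r\ge2$ there is $c(r)>0$ with the following property. Suppose that $a_1,\dots,a_r\in\mathbb F_p^*$, that $\gcd(n_1,\dots,n_r,p-1)=1$, and that*
$$\gcd(\varepsilon_1n_1+\dots+\varepsilon_rn_r,\ p-1)\le c(r)\,p\qquad\text{for all nonzero }\varepsilon\in\{0,\pm1\}^r.$$
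*Then $\prod_{i=1}^r(X^{n_i}+a_i)$ takes $\gg_r p^{2/(r+1)}$ values on $\mathbb F_p$.*

We work in the following more general setting.

**Theorem 3.** *Let $k$ be an algebraically closed field of characteristic $p>0$, and let $t\ge2$. Let $H$ be a subgroup of $(k^*)^t$ of finite order $N$ on which the coordinate functions $x_1,\dots,x_t$ are pairwise distinct. Let $R\ge2$ be the least order of a character $x_i/x_j$ of $H$ with $i\neq j$. Let $\ell(x)=\sum a_ix_i$ with all $a_i\in k^*$, and put $V=|\ell(H)|$. Then:*

*(a) $V\gg\min\{N^{2/(t+1)},\,p^{2/t}\}$;*

*(b) if $N\le p$, then $V\gg (NR)^{1/t}$.*

Theorem 1 is the case $H=\{(x^{n_1},\dots,x^{n_t}):x\in\mathbb F_p^*\}$, where $N=p-1$ and $R=(p-1)/D$. We do not claim that these exponents are optimal.

### The method

Each form $x\mapsto\ell(hx)$ with $h\in H$ takes only $V$ values on $H$. We place many of these forms in a one-parameter family of small degree. A determinant argument then transfers information from these special forms to a generic member $z$ of the family. It produces a polynomial of degree at most $2V$ that vanishes to high order, along the level sets of $z$, at the points of the group. Since $z$ is generic, it separates these points, and a zero estimate bounds their number.

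Several ideas come from earlier work.

- The use of Dirichlet's principle to make exponents small is from [CFKLLS] and is also used in [SV].
- In the plane, passing from many special slopes to high-order vanishing along a generic slope is the mechanism of Lewko's Szemerédi–Trotter theorem [L].
- Comparing the size of a determinant with its forced vanishing is in the spirit of [BP] and [HB].
- The zero estimate follows the scheme of Philippon [P] and of Faltings' product theorem [Fa]. We prove the version we need.

## 2. Notation and standard facts

We keep the notation of Theorem 3 and write $T=(k^*)^t$. Varieties are reduced closed subvarieties of $T$. The degree of a variety is that of its closure in $\mathbb P^t$. For a real vector $v$, we write $|v|$ for the Euclidean norm and $\|v\|$ for the maximum norm. For $v\in\mathbb Z^t$, $x\in T$ and $\tau\in k^*$, put
$$x^v=x_1^{v_1}\cdots x_t^{v_t}\in k^*,\qquad \tau^v=(\tau^{v_1},\dots,\tau^{v_t})\in T.$$

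We use three standard facts.

**(F1) Bézout's theorem.** Let $Z$ be an irreducible variety and $g$ a polynomial that does not vanish identically on $Z$. The components of $Z\cap\{g=0\}$ have dimension $\dim Z-1$. The sum of their degrees, weighted by the orders of vanishing of $g$, is at most $\deg g\cdot\deg Z$.

**(F2) Bézout's inequality with lengths.** Let $Y$ be a smooth irreducible variety and $I$ an ideal generated by polynomials of degree at most $B$. Then
$$\sum_Z \operatorname{length}(\mathcal O_{Y,Z}/I\mathcal O_{Y,Z})\deg Z\le B^c\deg Y,$$
where $Z$ runs over the components of codimension $c$ of the zero set of $I$ in $Y$.

Indeed, $c$ general linear combinations of the generators form a system of parameters in each of the regular local rings $\mathcal O_{Y,Z}$. Their colength is at least that of $I$, and it equals their intersection multiplicity [Fu, Proposition 7.1]. The refined Bézout theorem [Fu, Theorem 12.3] then gives the inequality.

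**(F3) Hermite's inequality.** A lattice of covolume $N$ in $\mathbb R^t$ has a basis with $|b_1|\le\dots\le|b_t|$ and $\prod|b_i|\ll N$. See for example [LLL, Section 1].

The order $N$ of $H$ is prime to $p$. Fix $\zeta\in k^*$ of order $N$, and define two subgroups of $\mathbb Z^t$:
$$\Lambda=\{v: h^v=1\text{ for all }h\in H\},\qquad \Gamma=\{\gamma:\zeta^\gamma\in k^*H\}.$$
Here $k^*H$ is the group of scalar multiples of elements of $H$. The coordinates generate the character group of $H$, so $\Lambda$ has index $N$.

Given $\gamma\in\Gamma$, we consider the family of linear forms
$$z_\tau(x)=\sum_{i=1}^t a_i\tau^{\gamma_i}x_i\qquad(\tau\in k^*).$$
If $\tau^N=1$, then $\tau^\gamma\in k^*H$. Therefore
$$|z_\tau(H)|=V\qquad\text{whenever }\tau^N=1. \tag{2}$$

Finally, fix an integer $r$ with $2\le r\le t$ such that
$$\Lambda\text{ contains }t-r\text{ linearly independent vectors with entries in }\{0,\pm1\}. \tag{3}$$
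One may always take $r=t$. Smaller values are needed only for Theorem 2.

## 3. Three elementary lemmas

**Lemma 4.** *An affine subspace $W\subseteq k^t$ of dimension $q$ contains at most $V^q$ points of $H$. In particular $N\le V^t$.*

*Proof.* Distinct characters are linearly independent, so the forms $x\mapsto\ell(hx)$, $h\in H$, span the dual of $k^t$. Hence some $q$ of them are jointly injective on $W$. Each takes $V$ values on $H$. ∎

**Lemma 5.** *Given at most $t^2$ vectors in $\Gamma$ of maximum norm at most $M$, there is $\gamma\in\Gamma$ with $\|\gamma\|\ll M$ such that $\gamma_i=\gamma_j$ only if the $i$th and $j$th coordinates agree in every given vector.*

*Proof.* Take a linear combination $\gamma$ of the given vectors with unknown coefficients. For each pair $i<j$ that must be separated, $\gamma_i-\gamma_j$ is a nonzero linear form in the coefficients. The product of these forms has degree less than $t^2$. It is therefore nonzero for some choice of coefficients in $\{0,1,\dots,t^2\}$. ∎

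**Lemma 6.** *There are constants $C_1=C_1(t)$ and $R_0=R_0(t)\ge2$ such that:*

*(i) some $\gamma\in\Gamma$ has pairwise distinct coordinates and $\|\gamma\|\le C_1NR^{-1/(t-1)}$;*

*(ii) if $R\ge R_0$, then some $y\in k^*H$ satisfies $\sum_{i\in J}a_iy_i\ne0$ for every nonempty $J\subseteq\{1,\dots,t\}$.*

*Proof.* (i) Fix $i<j$. The image of a character is cyclic, so there is $h\in H$ such that $h_i/h_j$ has order at least $R$. Write $h_t^{-1}h=\zeta^v$ with $v\in\mathbb Z^t$ and $v_t=0$. Then $v\in\Gamma$.

Let $Q\ge1$ be the largest integer with $Q^{t-1}<R$, so that $Q\ge\frac12R^{1/(t-1)}$. Apply Dirichlet's principle to $v_1/N,\dots,v_{t-1}/N$. It gives an integer $1\le m\le Q^{t-1}$ and a vector $v'\equiv mv\pmod N$ with $\|v'\|\le N/Q$. We have $v'\in\Gamma$. Since $m<R$, we have $(h_i/h_j)^m\ne1$, and so $v'_i\ne v'_j$.

Now apply Lemma 5 to the vectors $v'$ obtained from all pairs $i<j$.

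(ii) Take $\gamma$ from (i). Each sum $\sum_{i\in J}a_i\tau^{\gamma_i}$ is a nonzero Laurent polynomial in $\tau$, with at most $2\|\gamma\|$ zeros in $k^*$. If $R_0$ is large enough, then $2^{t+1}\|\gamma\|<N$. Hence some $N$th root of unity $\tau$ is a zero of none of these sums. Take $y=\tau^\gamma$. ∎

## 4. A subtorus in which the group is well distributed

The group $H$ may be concentrated on subvarieties of small degree. We remove this difficulty by passing to a subtorus.

Fix a basis $b_1,\dots,b_t$ of $\Lambda$ as in (F3). The homomorphism
$$\phi:T\to T,\qquad \phi(x)=(x^{b_1},\dots,x^{b_t}),$$
is surjective. Its kernel has order $N$ and contains $H$, so it equals $H$.

Let $b_1^*,\dots,b_t^*\in\mathbb Q^t$ be the dual basis. By Cramer's rule $Nb_i^*\in\mathbb Z^t$, and clearly $\zeta^{Nb_i^*}\in\ker\phi$. Together with Hadamard's inequality, this gives
$$Nb_i^*\in\Gamma,\qquad |b_i^*|\le \frac1N\prod_{j\ne i}|b_j|\ll\frac1{|b_i|}. \tag{4}$$

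For a real number $\nu\ge1$, let $s$ be the number of indices $i$ with $|b_i|\le\nu$, and put $d=t-s$. Let $Y=Y(\nu)$ be the identity component of
$$G=\{x\in T:x^{b_1}=\dots=x^{b_s}=1\}.$$
Then $Y$ is a torus of dimension $d$. Put $\Delta=\deg Y$ and $U=H\cap Y$.

**Lemma 7.** *With constants independent of $\nu$:*

*(i) $\displaystyle \Delta\le \frac{\Delta N}{|U|}\ll\nu^{\,r-d}$;*

*(ii) every irreducible subvariety $Z\subseteq Y$ of codimension $c$ satisfies $\displaystyle |Z\cap U|\ll\frac{|U|}{\Delta}\cdot\frac{\deg Z}{\nu^c}$.*

*Proof.* (i) Put $E=\prod_{i\le s}|b_i|$. Both $G$ and $Y$ map under $\phi$ onto $\{1\}^s\times(k^*)^d$. Hence $G=HY$, and $G$ is a disjoint union of $N/|U|$ translates of $Y$, each of degree $\Delta$. After clearing denominators, the equation $x^{b_i}=1$ has degree $O(|b_i|)$. So (F1) gives
$$\Delta N/|U|\ll E. \tag{5}$$

If $r<t$, one of the vectors $v$ in (3) has $\langle v,b_i^*\rangle\neq0$ for some $i\ge t-r$. This inner product is an integer, so (4) gives $|b_{t-r}|\le|b_i|\ll1$. In all cases, therefore,
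$$E\nu^d=\prod_{i=1}^t\min\{|b_i|,\nu\}\ll\nu^r.$$
This proves (i).

(ii) Let $j=d-c$ be the dimension of $Z$. Intersect $Z$ successively with the hypersurfaces $x^{b_i}=1$ for $i=1,\dots,t$. At step $i$, each current component either lies in the hypersurface and is unchanged, or is cut. In the second case its dimension drops by one and its total degree is multiplied by at most $O(|b_i|)$.

At the end we obtain the finite set $Z\cap H$, and each of its points arises from exactly $j$ cuts. Thus
$$|Z\cap U|\ll\deg Z\prod_{i>t-j}|b_i|\le\frac{\deg Z}{\nu^c}\prod_{i>s}|b_i|\ll\frac{\deg Z}{\nu^c}\cdot\frac NE.$$
Now apply (5). ∎

## 5. The auxiliary polynomial

In Sections 5 and 6, $Y=Y(\nu)$ has dimension $d\ge1$. Let $S_B$ be the space of functions on $Y$ given by polynomials in $x_1,\dots,x_t$ of degree at most $B$. Then
$$\dim S_{2V}\le2^t\dim S_V. \tag{6}$$
To see this, fix a monomial order that refines the degree. The monomials of degree at most $B$ outside the initial ideal of $Y$ form a basis of $S_B$, and every divisor of such a monomial is again one. The map $x^\alpha\mapsto x^{\lfloor\alpha/2\rfloor}$ sends the basis of $S_{2V}$ into that of $S_V$, and it is at most $2^t$-to-one.

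Identify $Y$ with $(k^*)^d$, with coordinates $y_1,\dots,y_d$, and put $\theta_i=y_i\,\partial/\partial y_i$. Each $x_l$ restricts to a Laurent monomial in the $y_i$, so $\theta_iS_B\subseteq S_B$. For a linear form $z$ in $x_1,\dots,x_t$, define vector fields on $Y$ by
$$L_{ij}=(\theta_iz)\,\theta_j-(\theta_jz)\,\theta_i\qquad(1\le i,j\le d).$$
They have the following properties.

- $L_{ij}S_B\subseteq S_{B+1}$.
- $L_{ij}z=0$.
- At each point of $Y$ where the differential of $z|_Y$ is nonzero, they span the kernel of that differential.

A *$z$-word of length $m$* is a composition of $m$ of the operators $L_{ij}$. The word of length zero is the identity.

Call $\gamma\in\Gamma$ *adapted to $Y$* if it satisfies both of the following conditions.

- **(A1)** If $\gamma_i=\gamma_j$, then $x_i=x_j$ on $Y$.
- **(A2)** For every $j$, we have $\sum_{i:\gamma_i=\gamma_j}a_i\ne0$.

A vector with pairwise distinct coordinates is adapted to every subtorus. Put $c_0=2^{-t-3}/t$.

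**Lemma 8.** *Let $n\ge1$ be an integer. Suppose that $\gamma\in\Gamma$ is adapted to $Y$ and $\|\gamma\|\le c_0N/n$. Then there are a linear form $z$ and a nonzero $F\in S_{2V}$ such that:*

*(i) $z$ is injective on $U$, and the differential of $z|_Y$ is nonzero at every point of $U$;*

*(ii) $(wF)(u)=0$ for every $u\in U$ and every $z$-word $w$ of length at most $dn$.*

*Proof.* Let $v\in k^t$ be a nonzero tangent vector to $Y$, or a difference of two distinct points of $Y$. By (A1), $v_i=v_j$ whenever $\gamma_i=\gamma_j$. By (A2), $z_\tau(v)$ is then a nonzero Laurent polynomial in $\tau$. This has two consequences.

- Property (i) holds for $z=z_\tau$ for all but finitely many $\tau\in k^*$.
- The form $z_\tau$ is constant on $Y$ for at most $2\|\gamma\|\le N/2$ values of $\tau$.

It therefore suffices to show that, for every $\tau\in k^*$, the conditions (ii) with $z=z_\tau$ have a nonzero solution $F$.

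Let $M=\dim S_{2V}$. In a fixed basis of $S_{2V}$, these conditions form a linear system with a matrix $A(\tau)$ that has $M$ columns. Its entries are Laurent polynomials in $\tau$ with exponents of absolute value at most $dn\|\gamma\|\le tc_0N$. Hence a nonzero $M\times M$ minor has at most
$$2Mtc_0N=2^{-t-2}MN \tag{7}$$
zeros in $k^*$, counted with multiplicity.

Now let $\tau_0$ be an $N$th root of unity for which $z_{\tau_0}$ is nonconstant on $Y$. There are at least $N/2$ such $\tau_0$. By (2), some monic polynomial $P$ of degree $V$ vanishes on $z_{\tau_0}(H)$. The operators $L_{ij}$ attached to $z_{\tau_0}$ kill $z_{\tau_0}$. So for every $g\in S_V$ and every $z_{\tau_0}$-word $w$,
$$w\bigl(P(z_{\tau_0})\,g\bigr)=P(z_{\tau_0})\,w(g),$$
and this function vanishes on $U$. Thus
$$P(z_{\tau_0})\,S_V\subseteq\ker A(\tau_0).$$

The function $P(z_{\tau_0})$ is nonzero on the irreducible variety $Y$. By (6), the kernel of $A(\tau_0)$ therefore has dimension at least $2^{-t}M$. After a constant change of basis, at least $2^{-t}M$ columns of $A(\tau)$ vanish at $\tau_0$. So every $M\times M$ minor vanishes at $\tau_0$ to order at least $2^{-t}M$.

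Each such minor thus has at least $2^{-t-1}MN$ zeros. By (7), it vanishes identically. Hence $A(\tau)$ has rank less than $M$ for every $\tau\in k^*$. ∎

## 6. The zero estimate

Call an irreducible subvariety $Z\subseteq Y$ *tangent* if the differential of $z|_Z$ is zero in $\Omega_{k(Z)/k}$, and *transverse* otherwise. Points are tangent.

**Lemma 9.** *Let $z$ and $F$ be as in Lemma 8, where $n\le V$ and $n<p$. Put $\mu=V/n$. Then $U$ is covered by a finite family of proper irreducible subvarieties of $Y$ whose members of codimension $c$ satisfy, for $1\le c\le d$,*
$$\sum_{Z\ \mathrm{transverse}}\deg Z\ll\Delta\mu^c,\qquad\sum_{Z\ \mathrm{tangent}}\deg Z\ll\Delta V\mu^{c-1}.$$

*Proof.* For $0\le j\le d$, let $I_j\subseteq k[Y]$ be the ideal generated by the $wF$, where $w$ runs over the $z$-words of length at most $jn$. These generators have degree at most $2V+dn\le(t+2)V$. Let $W_j$ be the zero set of $I_j$. Then
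$$Y\supsetneq W_0\supseteq W_1\supseteq\dots\supseteq W_d\supseteq U.$$

Fix $u\in U$. The $d+1$ local dimensions $\dim_uW_j$ are nonincreasing and lie in $\{0,\dots,d-1\}$, so two consecutive ones are equal. Hence, for some $j<d$, there is a component $Z$ of $W_j$ with
$$u\in Z\subseteq W_{j+1}.$$
Our family is the set of varieties $Z$ obtained in this way.

Fix such a $Z$, with its index $j$ and codimension $c$. Let $\mathcal O=\mathcal O_{Y,Z}$, with maximal ideal $\mathfrak m$, and put $I=I_j\mathcal O$. We bound the length of $\mathcal O/I$ from below.

Each of the vector fields $L_{ii'}$ induces a $k(Z)$-linear functional on $\mathfrak m/\mathfrak m^2$. Let $\sigma$ be the rank of these functionals. At a general point $x$ of $Z$, the variety $Z$ is smooth. Also the differential of $z|_Y$ is nonzero at $x$, because it is nonzero at $u$. So $\sigma$ is the dimension of the image of the hyperplane $\ker dz\subset T_xY$ in $T_xY/T_xZ$. That is,
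$$\sigma=\begin{cases}c&\text{if $Z$ is transverse,}\\ c-1&\text{if $Z$ is tangent.}\end{cases}$$

Choose $g_1,\dots,g_\sigma\in\mathfrak m$, and $\mathcal O$-linear combinations $\partial_1,\dots,\partial_\sigma$ of the vector fields, such that the matrix $(\partial_ig_l)$ is the identity modulo $\mathfrak m$. For a multi-index $\beta$, write $\partial^\beta=\partial_1^{\beta_1}\cdots\partial_\sigma^{\beta_\sigma}$.

Let $\alpha$ and $\beta$ be multi-indices of the same total degree $m\le n$. The Leibniz rule gives
$$\partial^\beta I\subseteq I_{j+1}\mathcal O\subseteq\mathfrak m,\qquad\partial^\beta\mathfrak m^{m+1}\subseteq\mathfrak m.$$
It also gives, for $\lambda\in\mathcal O$,
$$\partial^\beta(\lambda g^\alpha)\equiv\begin{cases}\beta!\,\lambda&\text{if }\alpha=\beta,\\0&\text{otherwise}\end{cases}\pmod{\mathfrak m}.$$
Since $n<p$, we have $\beta!\neq0$ in $k$. It follows that the monomials $g^\alpha$ of degree $m$ are linearly independent over $k(Z)$ in $(\mathfrak m^m+I)/(\mathfrak m^{m+1}+I)$. Summing over $0\le m\le n$ gives
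$$\operatorname{length}(\mathcal O/I)\ge\binom{n+\sigma}{\sigma}\gg n^\sigma.$$

Apply (F2) to each $I_j$. The members of our family with given $c$ and $\sigma$ have total degree $\ll\Delta V^c/n^\sigma$, which is the assertion. ∎

**Lemma 10.** *If $Z$ is tangent and $\deg Z<p$, then $z$ is constant on $Z$.*

*Proof.* The field $k$ is perfect and $dz=0$ in $\Omega_{k(Z)/k}$, so $z$ is a $p$th power in $k(Z)$. For $u\in Z$, the function $z-z(u)$ is then also a $p$th power. Suppose it is not identically zero. Then its order along each component of the nonempty hyperplane section $Z\cap\{z=z(u)\}$ is a positive multiple of $p$. By (F1) this gives $\deg Z\ge p$, a contradiction. ∎

## 7. Proofs of the theorems

**Proposition 11.** *There is $K_0=K_0(t)\ge1$ such that the following holds for every $K\ge K_0$. Let $1\le n\le V$ be an integer and put $\mu=V/n$. Suppose that some $\gamma\in\Gamma$ with $\|\gamma\|\le c_0N/n$ satisfies (A1) and (A2) for $Y=Y(K\mu)$. Then*
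$$N\ll_{t,K} V\mu^{r-1}\qquad\text{or}\qquad p\ll_{t,K} V\mu^{r-2}.$$

*Proof.* If $d=0$, then Lemma 7(i) gives $N\ll_{t,K}\mu^r\le V\mu^{r-1}$. If $n\ge p$, then $p\le V$ and the second alternative holds. So assume that $d\ge1$ and $n<p$. Apply Lemmas 8 and 9.

By Lemma 7(ii), the number of points of $U$ on transverse members of the covering family is
$$\ll\sum_{c=1}^d\frac{|U|}{\Delta}\cdot\frac{\Delta\mu^c}{(K\mu)^c}\ll\frac{|U|}{K}.$$
The constants here do not depend on $K$. So for large enough $K_0$, at least half of the points of $U$ lie on tangent members.

Suppose that some tangent member $Z$ has $\deg Z\ge p$. Then $Z$ is not a point, so its codimension is at most $d-1$. Lemmas 9 and 7(i) give
$$p\le\deg Z\ll\Delta V\mu^{d-2}\ll_{t,K} V\mu^{r-2},$$
which is the second alternative.

Otherwise $z$ is constant on every tangent member, by Lemma 10. Since $z$ is injective on $U$, each tangent member contains at most one point of $U$. Lemma 9 now gives $|U|\ll\Delta V\mu^{d-1}$. By Lemma 7(i),
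$$N\ll(K\mu)^{r-d}\,\frac{|U|}{\Delta}\ll_{t,K} V\mu^{r-1}.\qquad∎$$

### Proof of Theorem 3(b)

Take $\gamma$ from Lemma 6(i). It is adapted to every subtorus. Put
$$n_0=\lfloor c_0R^{1/(t-1)}/C_1\rfloor.$$
If $n_0=0$, then $R\ll1$ and the result follows from Lemma 4.

Otherwise apply Proposition 11 with $r=t$, $K=K_0$ and $n=\min\{n_0,V\}$. Since $N\le p$ and $\mu\ge1$, either alternative gives
$$N\ll V\mu^{t-1}=V^t/n^{t-1}.$$
If $n=n_0$, this says $NR\ll V^t$. If $n=V$, it says $N\ll V$, and then $NR\le N^2\ll V^t$. ∎

### The case of large $R$

**Proposition 12.** *If $R\ge R_0$ and (3) holds, then $V\gg\min\{N^{2/(r+1)},\,p^{2/r}\}$.*

*Proof.* Take $y$ from Lemma 6(ii) and replace each $a_i$ by $a_iy_i$. This does not change $V$. Now no nonempty subsum of the $a_i$ vanishes, so (A2) holds for every $\gamma$.

Take $n=\lfloor\sqrt V\rfloor$ and $\mu=V/n$, so that $n\le\mu\le2\sqrt V$. Let $Y=Y(K\mu)$, where $K\ge K_0$ is chosen below, and let $s$ be as in Section 4. By (4), the vectors $Nb_l^*$ with $l>s$ lie in $\Gamma$ and have norm $\ll N/(K\mu)$. Combine them by Lemma 5 into a vector $\gamma\in\Gamma$ with
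$$\|\gamma\|\ll N/(Kn).$$
(If $s=t$, take $\gamma=0$.) Fix $K=K(t)$ so large that $\|\gamma\|\le c_0N/n$.

We check (A1). Let $e_1,\dots,e_t$ be the standard basis, and suppose that $\gamma_i=\gamma_j$. Then $\langle e_i-e_j,b_l^*\rangle=0$ for all $l>s$. So the vector $N(e_i-e_j)\in\Lambda$ is an integer combination of $b_1,\dots,b_s$. Hence $(x_i/x_j)^N=1$ on $Y$. As $Y$ is a connected group, $x_i=x_j$ on $Y$.

Proposition 11 now gives $N\ll V^{(r+1)/2}$ or $p\ll V^{r/2}$. ∎

### Proof of Theorem 3(a)

We prove by induction on $t\ge1$ that
$$N^2\ll V^{t+1}\qquad\text{or}\qquad p^2\ll V^t.$$
For $t=1$ we have $V=N$. For $t\ge2$ and $R\ge R_0$, apply Proposition 12 with $r=t$.

Suppose then that $R<R_0$. Let $H_1\le H$ be the kernel of a character $x_i/x_j$ of order $R$, so that $|H_1|\gg N$. Partition $\{1,\dots,t\}$ into classes according to equality of the coordinates on $H_1$. There are at most $t-1$ classes.

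Call a class $J$ *live* if $\sum_{i\in J}a_i\ne0$, and *dead* otherwise. Let there be $q_1$ live classes and $q_0$ dead classes. A dead class has at least two elements, so
$$q_1+2q_0\le t.$$

Let $\pi:H_1\to(k^*)^{q_1}$ record one coordinate from each live class. On $H_1$, the form $\ell$ is the composition of $\pi$ with a linear form whose coefficients are all nonzero. The coordinates are pairwise distinct on $\pi(H_1)$. By induction, either $p^2\ll V^{q_1}\le V^t$, in which case we are done, or
$$|\pi(H_1)|^2\ll V^{q_1+1}.$$
The last inequality is trivial when $q_1=0$.

On $\ker\pi$, all live coordinates equal $1$, and the coordinates within each dead class agree. So $\ker\pi$ lies in an affine subspace of dimension $q_0$, and Lemma 4 gives $|\ker\pi|\le V^{q_0}$. Therefore
$$N^2\ll|\pi(H_1)|^2\,|\ker\pi|^2\ll V^{q_1+1+2q_0}\le V^{t+1}.\qquad∎$$

This completes the proof of Theorem 3, and hence of Theorem 1.

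### Proof of Theorem 2

Put $t=2^r-1$, and index the coordinates by the nonempty sets $J\subseteq\{1,\dots,r\}$. With $n_J=\sum_{i\in J}n_i$, we have
$$\prod_{i=1}^r(X^{n_i}+a_i)=a_1\cdots a_r+\sum_{J\ne\emptyset}\Bigl(\prod_{i\notin J}a_i\Bigr)X^{n_J}.$$
All coefficients are nonzero, and the constant term does not affect the number of values.

The group $H=\{(x^{n_J})_J:x\in\mathbb F_p^*\}$ has order $p-1$. By hypothesis, each ratio of two different coordinates has order at least $1/(2c(r))$. This is at least $R_0(t)$ if $c(r)$ is small enough.

The $t-r$ vectors $e_J-\sum_{i\in J}e_{\{i\}}$ with $|J|\ge2$ are linearly independent and lie in $\Lambda$. So (3) holds, and Proposition 12 gives $\gg_r p^{2/(r+1)}$ values. ∎
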